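\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}[3]{{}_2F_1\left({#1\atop #2}\,\Big|\,#3\right)}

\begin{document}

\title{A beta integral for the big $-1$ Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Vinet and Zhedanov on the $q\to-1$ limit of the big $q$-Jacobi polynomials. The limit polynomials satisfy a 3-term recurrence relation and an eigenvalue equation of Dunkl type, are sums of two Gauss hypergeometric functions, and are orthogonal on two symmetric intervals. All computations are done in one Newton basis, where orthogonality reduces to Euler's beta integral. The proof uses no auxiliary orthogonal polynomials, spectral transformations or adjoint operators. It treats the cases $|c|<1$ and $|c|>1$ together and also gives the norms.
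\end{abstract}

\maketitle

\section{Introduction}

Vinet and Zhedanov showed in \cite{VZ_big} that the big $q$-Jacobi polynomials have a nontrivial limit when $q\to-1$. The resulting big $-1$ Jacobi polynomials $P_n(x)$ depend on three parameters $\alpha,\beta,c$. They are ``classical'': besides a 3-term recurrence relation, they obey an equation
\[
LP_n(x)=\lambda_nP_n(x),
\]
where $L$ is a first order differential operator containing the reflection $Rf(x)=f(-x)$. They can be written with two Gauss hypergeometric functions. They are orthogonal, with an explicit weight $w(x)$, on $[-1,-c]\cup[c,1]$ when $0<c<1$ and on $[-c,-1]\cup[1,c]$ when $c>1$.

Orthogonality is the substantial part of this result. In \cite{VZ_big} it is reached by a quadratic mapping of two families of Jacobi polynomials, followed by a Geronimus transform, whose point mass must then be located and shown to vanish. Castillo and Gordillo-N\'u\~nez \cite{CG} recently put this construction in a general setting. Other derivations start from polynomials orthogonal on the unit circle \cite{DVZ} or from the Chihara polynomials \cite{GLVZ}. The most direct one known to us is that of \cite{VZ_Bochner}, where $w$ is obtained as a symmetry factor of $L$. There one computes the Lagrange adjoint of $wL$ and solves a reflection condition and a Pearson equation. To pass from this formal symmetry to orthogonality, one must also control the boundary terms at the four endpoints, where $w$ may be unbounded.

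We observe that the symmetry of $L$ need not be checked. It is enough to know that $\int (Lf)\,w\,dx=0$ for every polynomial $f$. This gives $\int P_n\,w\,dx=0$ for $n\ge1$, and the recurrence relation does the rest. In a suitable basis the required identity is the relation $B(r+1,t)=\frac{r}{r+t}B(r,t)$ for Euler's beta function. The weight is never differentiated, and no boundary terms occur.

The ingredients have the following sources. The basis and the two-diagonal action of $L$ on it appear in \cite[Section 7]{VZ_big}, where they are used for the explicit formula only; we prove again what we need. For $c=0$, the weight was identified through ordinary moments and the beta integral in \cite{VZ_little}. Moments with respect to Newton bases were studied for abstract two-diagonal operators by Vinet and Zhedanov \cite{VZ_Newton} and by Verde-Star \cite{VS1}, \cite{VS2}. Our contribution is to match these moments with the two-interval weight, which replaces the constructions listed above.

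The proof occupies Sections 2--4. As in \cite{VZ_big}, its starting point is the series and the recurrence relation of the big $q$-Jacobi polynomials. Their orthogonality measure is not used. Section 5 contains complements which the proof does not need.

\section{The limit of the series and of the recurrence relation}

Throughout the paper
\[
\alpha>-1,\qquad \beta>-1,\qquad c\in\mathbb R,\quad c\ne\pm1 .
\]
The big $q$-Jacobi polynomials are \cite[Section 14.5]{KLS}
\begin{equation}\label{qser}
p_n^{(q)}(x)=\sum_{s=0}^n\frac{(q^{-n};q)_s(abq^{n+1};q)_s(x;q)_s}{(q;q)_s(aq;q)_s(cq;q)_s}\,q^s ,
\end{equation}
where $(x;q)_s=(1-x)(1-xq)\cdots(1-xq^{s-1})$. They satisfy
\begin{equation}\label{qrec}
x\,p_n^{(q)}=A_n^{(q)}p_{n+1}^{(q)}+\bigl(1-A_n^{(q)}-C_n^{(q)}\bigr)p_n^{(q)}+C_n^{(q)}p_{n-1}^{(q)},
\end{equation}
with $C_0^{(q)}=0$ and
\begin{align*}
A_n^{(q)}&=\frac{(1-aq^{n+1})(1-abq^{n+1})(1-cq^{n+1})}{(1-abq^{2n+1})(1-abq^{2n+2})},\\
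C_n^{(q)}&=-aq^{n+1}\frac{(1-q^n)(c-abq^n)(1-bq^n)}{(1-abq^{2n})(1-abq^{2n+1})}.
\end{align*}
This is an identity between rational functions of $q,a,b,c$, so we may put
\begin{equation}\label{par}
q=-e^{\epsilon},\qquad a=-e^{\epsilon\alpha},\qquad b=-e^{\epsilon\beta}
\end{equation}
and let $\epsilon\to0$. Every limit below is read off factor by factor from
\[
1+e^{\epsilon t}\to2,\qquad \frac{1-e^{\epsilon t}}{1+q}\to t .
\]

Consider first the series. Set
\[
\Lambda_s=(q^{-s}-1)(1-abq^{s+1}),\qquad H_s=q^{1-2s}(1-q^s)(1-aq^s)(1-cq^s).
\]
Since $(1-q^{s-n})(1-abq^{n+s+1})=q^s(\Lambda_s-\Lambda_n)$, the term of index $s+1$ in \eqref{qser} is the term of index $s$ multiplied by
\[
\frac{\Lambda_n-\Lambda_s}{H_{s+1}}\,(x-q^{-s}).
\]
The quotients $\Lambda_s/(1+q)$ and $H_s/(1+q)$ tend respectively to
\begin{equation}\label{lameta}
\lambda_s=\begin{cases}2s,& s\text{ even},\\ -2(\alpha+\beta+s+1),& s\text{ odd},\end{cases}
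\qquad
\eta_s=\begin{cases}-2(1-c)s,& s\text{ even},\\ -2(1+c)(\alpha+s),& s\text{ odd}.\end{cases}
\end{equation}
The $\lambda_s$ are distinct, $\lambda_0=\eta_0=0$, and $\eta_s\ne0$ for $s\ge1$. The factors $x-q^{-s}$ tend to $x-(-1)^s$, and their products form the Newton basis
\begin{equation}\label{phi}
\phi_{2k}(x)=(x^2-1)^k,\qquad \phi_{2k+1}(x)=(x-1)(x^2-1)^k .
\end{equation}
Hence $p_n^{(q)}$ converges coefficientwise to the polynomial of degree $n$
\begin{equation}\label{ser}
p_n=\sum_{s=0}^n d_s\phi_s,\qquad d_0=1,\qquad \eta_{s+1}d_{s+1}=(\lambda_n-\lambda_s)\,d_s .
\end{equation}
Here the $d_s$ depend on $n$, and $d_s=0$ for $s>n$.

The coefficients in \eqref{qrec} tend to $C_0=0$ and
\begin{equation}\label{AC}
A_n=\begin{cases}\dfrac{(1+c)(\alpha+n+1)}{\alpha+\beta+2n+2},\\[3mm] \dfrac{(1-c)(\alpha+\beta+n+1)}{\alpha+\beta+2n+2},\end{cases}
\quad
C_n=\begin{cases}\dfrac{(1-c)n}{\alpha+\beta+2n},& n\text{ even},\\[3mm] \dfrac{(1+c)(\beta+n)}{\alpha+\beta+2n},& n\text{ odd}.\end{cases}
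\end{equation}
The monic big $q$-Jacobi polynomials $A_0^{(q)}\cdots A_{n-1}^{(q)}\,p_n^{(q)}$ therefore converge to monic polynomials $P_n=A_0\cdots A_{n-1}\,p_n$ which satisfy
\begin{equation}\label{rec}
xP_n=P_{n+1}+b_nP_n+u_nP_{n-1},\qquad b_n=1-A_n-C_n,\quad u_n=A_{n-1}C_n .
\end{equation}
These are the big $-1$ Jacobi polynomials. By \eqref{AC}, $u_n>0$ for $n\ge1$. (At the excluded values $c=1$ and $c=-1$ one has $u_2=0$ and $u_1=0$ respectively.)

\section{The Dunkl-type operator and the hypergeometric form}

Let
\begin{equation}\label{L}
Lf=g_0\,(Rf-f)+g_1\,(Rf)',
\end{equation}
where
\[
g_0=\frac{(\alpha+\beta+1)x^2+(c\alpha-\beta)x+c}{x^2},\qquad g_1=\frac{2(x-1)(x+c)}{x}.
\]
We have $L1=0$ and $L\phi_1=-2xg_0-g_1=\lambda_1\phi_1+\eta_1$. For an even polynomial $E$ the Leibniz rule gives $L(Ef)=E\,Lf+g_1E'\,Rf$. Taking $E=\phi_{2k}$ and $f=1$ or $f=\phi_1$, we obtain
\[
L\phi_{2k}=4k(x+c)\phi_{2k-1},\qquad
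L\phi_{2k+1}=\phi_{2k}\,L\phi_1-4k(x+c)\phi_{2k},
\]
with $\phi_{-1}=0$. Since $x\phi_s=\phi_{s+1}+(-1)^s\phi_s$, these two formulas say that
\begin{equation}\label{two}
L\phi_s=\lambda_s\phi_s+\eta_s\phi_{s-1},\qquad s=0,1,2,\dots
\end{equation}
By \eqref{ser}, the coefficient of $\phi_s$ in $Lp_n$ is then $\lambda_sd_s+\eta_{s+1}d_{s+1}=\lambda_nd_s$. Thus
\begin{equation}\label{eig}
LP_n=\lambda_nP_n .
\end{equation}

The hypergeometric form is the series \eqref{ser} with its even and odd terms collected separately. Put $\gamma=(\alpha+1)/2$ and
\[
(\xi,\zeta)=\begin{cases}\left(-\frac n2,\ \frac{n+\alpha+\beta+2}2\right),& n\text{ even},\\[1mm] \left(\frac{n+\alpha+\beta+1}2,\ -\frac{n-1}2\right),& n\text{ odd}.\end{cases}
\]
For both parities $\lambda_n-\lambda_{2k}=-4(\xi+k)$ and $\lambda_n-\lambda_{2k+1}=4(\zeta+k)$. Hence, with $(t)_k=t(t+1)\cdots(t+k-1)$,
\[
d_{2k}=\frac{(\xi)_k(\zeta)_k}{(\gamma)_k\,k!\,(c^2-1)^k},\qquad
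d_{2k+1}=\frac{\xi+k}{(1+c)(\gamma+k)}\,d_{2k},
\]
that is,
\begin{equation}\label{hyp}
P_n(x)=\kappa_n\left[\F{\xi,\ \zeta}{\gamma}{\frac{1-x^2}{1-c^2}}
+\frac{\xi\,(x-1)}{\gamma\,(1+c)}\,\F{\xi+1,\ \zeta}{\gamma+1}{\frac{1-x^2}{1-c^2}}\right].
\end{equation}
The second term is absent for $n=0$. As $P_n$ is monic, $\kappa_n=1/d_n$:
\[
\kappa_{2m}=(1-c^2)^m\frac{(\gamma)_m}{(\zeta)_m},\qquad
\kappa_{2m+1}=(1+c)(1-c^2)^m\frac{(\gamma)_{m+1}}{(\xi)_{m+1}} .
\]

\section{Moments of the weight function and the orthogonality relation}

Let $\Delta$ be the open interval with endpoints $c^2$ and $1$. Let $\Gamma=\{x\in\mathbb R: x^2\in\Delta\}$, a union of two symmetric intervals. On $\Gamma$ define
\begin{equation}\label{w}
\begin{gathered}
w(x)=\operatorname{sgn}(1-c)\,\operatorname{sgn}(x)\,(x+1)(x-c)\,\rho(x^2),\\
\rho(y)=|1-y|^{(\alpha-1)/2}\,|y-c^2|^{(\beta-1)/2}.
\end{gathered}
\end{equation}
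This function is positive, because on $\Gamma$ the product $(x+1)(x-c)$ has the sign of $(1-c)x$. For $0<c<1$ and for $c>1$ it gives the two weights of \cite[Section 4]{VZ_big}. For $c=0$ it is the little $-1$ Jacobi weight $(1+x)|x|^\beta(1-x^2)^{(\alpha-1)/2}$. We write $\av f=\int_\Gamma f(x)w(x)\,dx$.

When the contributions of $x$ and $-x$ to $\av f$ are added, only the odd part of $(x+1)(x-c)f(x)$ survives. For $f=\phi_{2k}$ this odd part is $(1-c)x(x^2-1)^k$. For $f=\phi_{2k+1}$ it is $x(x^2-1)^{k+1}$. The substitution $y=x^2$ therefore gives
\begin{equation}\label{mom}
\av{\phi_{2k}}=(1-c)J_k,\qquad \av{\phi_{2k+1}}=J_{k+1},
\end{equation}
where, putting $y=1-(1-c^2)t$,
\begin{align*}
J_k&=\operatorname{sgn}(1-c)\int_\Delta(y-1)^k\rho(y)\,dy\\
&=\operatorname{sgn}(1-c)\,|1-c^2|^{(\alpha+\beta)/2}\,(c^2-1)^k\,B\Bigl(k+\frac{\alpha+1}2,\frac{\beta+1}2\Bigr).
\end{align*}
In particular $w$ is integrable, and
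\begin{equation}\label{beta}
(\alpha+\beta+2k+2)\,J_{k+1}+(1-c^2)(\alpha+2k+1)\,J_k=0 .
\end{equation}
From \eqref{two}, \eqref{mom} and \eqref{beta} we get
\begin{align*}
\av{L\phi_{2k}}&=4k(1-c)J_k-4k(1-c)J_k=0,\\
\av{L\phi_{2k+1}}&=-2(\alpha+\beta+2k+2)J_{k+1}-2(1-c^2)(\alpha+2k+1)J_k=0 .
\end{align*}
Hence
\begin{equation}\label{key}
\av{Lf}=0\qquad\text{for every polynomial }f .
\end{equation}

Take $f=P_n$. Since $\lambda_n\ne0$ for $n\ge1$, equation \eqref{eig} yields $\av{P_n}=0$ for $n\ge1$. Now apply the recurrence relation \eqref{rec} $k$ times, with $k\le n$:
\[
x^kP_n=u_nu_{n-1}\cdots u_{n-k+1}\,P_{n-k}+(\text{a combination of the }P_j\text{ with }j>n-k).
\]
It follows that $\av{x^kP_n}=0$ for $k<n$, and that $\av{x^nP_n}=u_1\cdots u_n\av1$. This completes the proof of the following result.

\begin{theorem}
Let $\alpha,\beta>-1$ and let $c\ne\pm1$ be real. With the parameters \eqref{par}, the monic big $q$-Jacobi polynomials converge as $\epsilon\to0$ to the polynomials $P_n$ given by \eqref{hyp}. These satisfy the recurrence relation \eqref{rec}, the eigenvalue equation \eqref{eig} and, for the positive weight \eqref{w}, the orthogonality relation
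\[
\int_\Gamma P_n(x)P_m(x)\,w(x)\,dx=h_0\,u_1u_2\cdots u_n\,\delta_{nm},
\]
where
\[
h_0=|1-c|\,|1-c^2|^{(\alpha+\beta)/2}\,B\Bigl(\frac{\alpha+1}2,\frac{\beta+1}2\Bigr).
\]
\end{theorem}

\section{A Lagrange identity and other complements}

The recurrence relation is a shortcut in the last step, but orthogonality can be obtained from the series \eqref{qser} alone. Given polynomials $f$ and $v$, the polynomial $f(x)v'(-x)-f(-x)v'(x)$ is odd, so it is the derivative of an even polynomial $E$. By \eqref{L},
\begin{align*}
v\,Lf-f\,Lv&=g_0\,(v\,Rf-f\,Rv)+g_1\bigl(v\,(Rf)'-f\,(Rv)'\bigr),\\
L(f\,Rv)&=g_0\,(v\,Rf-f\,Rv)+g_1\bigl(v\,(Rf)'+v'\,Rf\bigr).
\end{align*}
The difference of the right-hand sides is $g_1E'=LE$. We thus have the Lagrange identity
\[
v\,Lf-f\,Lv=L(f\,Rv+E),
\]
and \eqref{key} gives $(\lambda_n-\lambda_m)\av{p_np_m}=0$ directly.

For completeness we derive the accompanying statements of \cite{VZ_big}. The first is that $L$ is a limit of the $q$-difference operator $L_q$ for which $L_qp_n^{(q)}=\Lambda_np_n^{(q)}$ \cite[Section 14.5]{KLS}. On polynomials of bounded degree, the eigenbasis and the eigenvalues of $(1+q)^{-1}L_q$ converge to those of $L$. Hence $(1+q)^{-1}L_qf\to Lf$ for every polynomial $f$.

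The second concerns the monic Bannai--Ito polynomials \cite{BI}, and here the argument is that of \cite[Section 5]{VZ_big}. In the parametrization used there, they obey \eqref{rec} with coefficients obtained from \eqref{AC} as follows. In $A_n$, the factor $1+c$ is replaced by $2h(n+1+r_2)$ and $1-c$ by $2h(n+1-r_3)$. In $C_n$, the factor $1-c$ is replaced by $-2h(n+\alpha+\beta+r_3)$ and $1+c$ by $-2h(n+\alpha+\beta-r_2)$. These polynomials therefore tend to $P_n$ when $h\to0$, $2hr_2\to c+1$ and $2hr_3\to c-1$.

The third is the realization of the Askey--Wilson algebra at $q=-1$ by
\[
X=L+\alpha+\beta+1,\qquad Y=x,\qquad Z=-2c/x-g_1R .
\]
With $\mu_s=(-1)^s(2s+\alpha+\beta+1)$ we have
\begin{gather*}
X\phi_s=\mu_s\phi_s+\eta_s\phi_{s-1},\qquad Y\phi_s=\phi_{s+1}+(-1)^s\phi_s,\\
Z\phi_s=-2(-1)^s(\phi_{s+1}+c\,\phi_s).
\end{gather*}
The last formula need only be checked for $s=0,1$, since $Z$ commutes with $x^2$. The last two formulas give $YZ+ZY=-4c$ and $Z^2+4Y^2=4(c^2+1)$. From \eqref{lameta},
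\begin{align*}
\mu_s+\mu_{s+1}&=-2(-1)^s,\\
\eta_{s+1}+\eta_s+2(-1)^s\mu_s&=2(\beta-\alpha c)-2c(-1)^s,\\
\eta_{s+1}-\eta_s+2c\mu_s&=-2-2(-1)^s(\alpha-\beta c).
\end{align*}
Comparing coefficients in the basis $\phi_s$, we obtain the remaining relations
\[
XY+YX=Z+2(\beta-\alpha c),\qquad ZX+XZ=4Y+4(\alpha-\beta c).
\]

\end{document}
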